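\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ls}{\lesssim}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Sub-exponential growth for energy critical NLS]{Sub-exponential
  growth of Sobolev norms for energy critical Schr\"odinger equations
  on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55}

\begin{abstract}
  We prove that the higher Sobolev norms of solutions to the
  defocusing energy critical nonlinear Schr\"odinger equation grow at
  most like $\exp(t^{1/2+\varepsilon})$ on $\T^4$, and at most like
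  $\exp(t^{4/7+\varepsilon})$ on $\T^3$. The data may be large, and the
  rectangular torus may be rational or irrational. On rational tori
  only exponential bounds were known, even for small data. The proof
  is a maximum principle in frequency, which uses the conservation of
  mass to limit the flux of energy.
\end{abstract}
\keywords{Energy critical nonlinear Schr\"odinger equation, growth of
  Sobolev norms, energy cascade, maximum principle}
\maketitle

\section{Introduction and main results}\label{sect:intro}

Let $M=\R^d/(\ell_1\Z\times\dots\times\ell_d\Z)$ be a torus of
dimension $d\in\{3,4\}$ with arbitrary side lengths. The energy
critical nonlinear Schr\"odinger equation on $M$ is
\begin{equation}\label{eq:nls}
  (i\partial_t+\Delta)u=F(u):=\pm|u|^{p-1}u,\quad u(0)=u_0,\qquad
  p=\frac{d+2}{d-2}.
\end{equation}
It is quintic for $d=3$ and cubic for $d=4$, and the sign $+$ is the
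defocusing one. The flow conserves the mass $\|u\|_{L^2}^2$ and the
energy
\[
E(u)=\int_M\frac12|\nabla u|^2\pm\frac1{p+1}|u|^{p+1}\,dx .
\]

The Cauchy problem in $H^1(M)$ is well understood. Herr, Tataru and
Tzvetkov proved global well-posedness for small data on $\T^3$ in
\cite{HTT11}. In \cite{HTT14} they reduced the four dimensional
problem to a Strichartz estimate, which Bourgain \cite{B13} then
obtained on $\T^4$. Killip and Vi\c{s}an \cite{KV16}, building on
\cite{BD15}, covered all rectangular tori. For the defocusing equation
the smallness assumption was removed by Ionescu and Pausader
\cite{IP12} and Strunk \cite{St15} when $d=3$, and by Yue \cite{Y21}
when $d=4$. These works control the solution on short time intervals
in terms of the conserved quantities. Thus, for all data in the
defocusing case and for small data in the focusing case,
\begin{equation}\label{eq:apriori}
  \sup_{n\in\Z}\|u\|_{Y^1([n,n+1])}\leq A,
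\end{equation}
where $A$ depends only on $M$ and $\|u_0\|_{H^1}$, and $Y^1$ is the
critical space recalled in Section~\ref{sect:flux}.

The next question is how fast the energy of these global solutions can
move to high frequencies. This is measured by the $H^s$ norms with
$s>1$, see \cite{B00}. Some growth does occur: we refer to
\cite{CKSTT10} for arbitrarily large finite growth, and to \cite{C26a}
for unbounded orbits, both for the cubic equation on $\T^2$ and hence on
$\T^4$. In the other direction, iterating the local theory gives
\begin{equation}\label{eq:exp}
  \|u(t)\|_{H^s}\leq Ce^{C|t|}\|u_0\|_{H^s}.
\end{equation}

For subcritical equations on tori \eqref{eq:exp} can be replaced by a
polynomial bound \cite{B96,S97,PTV17,DG19}, because the interactions
at frequency $N$ are weaker by a power of $N$. This gain is absent in
\eqref{eq:nls}. On generic irrational tori it can be recovered from
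long time Strichartz estimates, and this leads to the polynomial bounds
for small energy of Deng \cite{D19} for $d=3$ and of Zhu \cite{Z26} for
$d=4$. On a rational torus the linear flow is periodic in time and
there are no such estimates. A concentrated wave refocuses in every
period, and the strength of its self-interaction does not depend on its
frequency. It could therefore conceivably double its frequency at
regular intervals. Exponential growth does take place for the
defocusing half-wave equation on the circle \cite{C26b}. To our
knowledge, no improvement of \eqref{eq:exp} was known on the standard
tori $\T^3$ and $\T^4$, even for small smooth data.

Our main result rules out exponential growth on every rectangular
torus. Set
\[
\theta_4=\frac12,\qquad\theta_3=\frac47 .
\]

\begin{theorem}\label{thm1}
  Let $\theta>\theta_d$ and $s>1$. Let $u\in C(\R,H^1(M))$ be a
  solution of \eqref{eq:nls} which satisfies \eqref{eq:apriori}, with
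  $u_0\in H^s(M)$. Then
  \[
  \|u(t)\|_{H^s}\leq C\exp\big(C|t|^{\theta}\big)
  \big(1+\|u_0\|_{H^s}\big),\qquad t\in\R,
  \]
  where $C$ depends only on $M$, $A$, $\theta$ and $s$. In particular,
  this holds for all $u_0\in H^s(M)$ in the defocusing case.
\end{theorem}

We deduce this from a statement in the energy space, which is uniform
in the initial frequency. Let $P_{>N}$ be the Fourier projection to
$|\xi|>N$.

\begin{theorem}\label{thm2}
  Let $\theta>\theta_d$, and let $u\in C(\R,H^1(M))$ be a solution of
  \eqref{eq:nls} which satisfies \eqref{eq:apriori}. There exists
  $C=C(M,A,\theta)$ such that for all $N,T\geq1$
  \[
  \sup_{|t|\leq T}\|P_{>R}u(t)\|_{H^1}\leq
  C\big(\|P_{>N}u_0\|_{H^1}+T^{-2}\big),\qquad R=N\exp(CT^\theta).
  \]
\end{theorem}

Thus on $\T^4$ a fixed amount of energy needs a time of at least
$J^{2-\varepsilon}$ to cross $J$ dyadic scales. In the logarithm of the
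frequency, the transport of energy is essentially no faster than
diffusion.

The mechanism comes from the mass. A wave of unit energy at frequency
$N$ has mass about $N^{-2}$. To reach a higher frequency it must leave
most of this mass behind, and the mass left behind carries energy. We
turn this into a maximum principle. Let $K_N$ be a concave cutoff's
complement in the kinetic energy, which measures the energy above
frequency $N$, and let $\sigma$ be small. At a frequency where
$N^\sigma K_N$ is maximal, the increments of $K_N$ in $N$ are of order
$\sigma$. They control the energy just below $N$ and also the mass
above $N$. Although the solution may be large at much higher
frequencies, these two quantities bound the flux of energy through $N$,
which is then of order $\sigma^{1/\theta}$ only.

That two conserved quantities constrain a cascade is an old observation
of Fj{\o}rtoft \cite{F53}. Frequency localized mass estimates were used
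to prevent the escape of energy for the energy critical equation on
$\R^3$ in \cite{CKSTT08}. Our modified energy is the one of the
$I$-method \cite{CKSTT02}, taken at the regularity $L^2$.
Lemma~\ref{lem:prop} is a version of the frequency envelope bounds of
\cite{T01}. The argument at the maximum is in the spirit of the nonlocal
maximum principle of \cite{KNV07}.

We do not know whether $\theta_d$ is optimal, and we do not decide
whether polynomial bounds hold on rational tori. The value
$\theta_4=\frac12$ agrees with the following heuristic. If the energy is
spread evenly over $J$ dyadic scales, then the cubic interactions at
each scale act on a time of order $J$, and a local cascade crosses all
the scales in a time of order $J^2$.

We now fix the notation. The letters $\lambda,\mu$ denote dyadic
numbers $\geq1$. We write $f=\sum_\lambda f_\lambda$ for a smooth
Littlewood--Paley decomposition, with $\hat f_1$ supported in
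$|\xi|\leq2$ and $\hat f_\lambda$ supported in
$\lambda/2\leq|\xi|\leq2\lambda$ for $\lambda\geq2$. The Fourier
transform is normalized to be unitary, and
$\langle f,g\rangle=\operatorname{Re}\int_Mf\bar g\,dx$. We put
\[
q_d=\frac{2(d+2)}d,\qquad s_\rho=\frac d2-\frac{d+2}\rho .
\]
Throughout, $u$ is a solution which satisfies \eqref{eq:apriori}, and
implicit constants may depend on $M$, $A$ and the exponents. In
particular $\|u\|_{L^\infty H^1}\ls1$. By time reversal we only
consider $t\geq0$.

\section{Critical function spaces and the energy flux}\label{sect:flux}
\noindent
In this section $J$ is a compact time interval of length at most $3$.
Unless a time is specified, Lebesgue norms are taken over $J\times M$.
The next definition is equivalent to the one in \cite{HTT11,HTT14}, see
also \cite{HHK09}.

\begin{definition}
  For a scalar function $a$ on $J$ let
  \[
  \|a\|_{V^2(J)}=\sup_J|a|+\sup_{t_0<\dots<t_K}
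  \Big(\sum_k|a(t_k)-a(t_{k-1})|^2\Big)^{\frac12}.
  \]
  The space $Y^s(J)$ consists of the right-continuous functions for
  which
  \[
  \|f\|_{Y^s(J)}^2=\sum_\xi(1+|\xi|^2)^s
  \big\|e^{it|\xi|^2}\hat f(t,\xi)\big\|_{V^2(J)}^2<\infty .
  \]
\end{definition}

Fourier multipliers with bounded symbols act boundedly on $Y^0$. The
squared norm is additive over disjoint sets of frequencies, and
$\|f\|_{L^\infty L^2}\leq\|f\|_{Y^0}$. We use two known facts. The first
is \cite[Proposition 2.11]{HTT11}. The second is the Strichartz estimate
of \cite{BD15,KV16}, transferred to $Y^0$ as in \cite{HTT11,HTT14}.

\begin{prop}\label{prop:known}
  If $(i\partial_t+\Delta)f=g\in L^1(J,L^2)$ and $t_0\in J$, then
  \begin{equation}\label{eq:duhamel}
    \|f\|_{Y^0(J)}\ls\|f(t_0)\|_{L^2}+
    \sup_{\|\phi\|_{Y^0(J)}\leq1}\Big|\int_{J\times M}g\bar\phi\,dxdt\Big|.
  \end{equation}
  If $q_d<\rho<\infty$ and $\hat f(t,\cdot)$ is supported in a fixed
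  cube of side $O(\lambda)$, with arbitrary center, then
  \begin{equation}\label{eq:str}
    \|f\|_{L^\rho}\ls\lambda^{s_\rho}\|f\|_{Y^0(J)}.
  \end{equation}
\end{prop}

By \eqref{eq:str} and Bernstein's inequality we have
\begin{equation}\label{eq:mixed}
  \|f_\lambda\|_{L^{2(p-1)}_tL^\infty_x}\ls
  \lambda^{1+\frac1{p-1}}\|f_\lambda\|_{Y^0}.
\end{equation}
Using also the Littlewood--Paley square function, we obtain
\begin{equation}\label{eq:crit}
  \|f\|_{L^{2p}}+\|f\|_{L^{2(p-1)}_tL^{d(p-1)}_x}\ls\|f\|_{Y^1}.
\end{equation}

For a small $\varepsilon>0$, to be chosen in
Proposition~\ref{prop:flux}, we define $q,r,\delta,\gamma$ by
\begin{equation}\label{eq:exponents}
  q=q_d+\varepsilon,\quad\frac3q+\frac{p-2}r=1,\quad
  \delta=s_r-1=\frac{1-3s_q}{p-2},\quad\gamma=\frac{s_q}2 .
\end{equation}
As $\varepsilon\to0$ we have $\gamma\to0$ and $\delta\to1/(p-2)$, so we
may assume $0<\gamma<\frac15<\delta$. If $f$ belongs to the dyadic
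block of frequency $\lambda$, we set
\[
z(f)=\lambda^{1-s_q}\|f\|_{L^q}+\lambda^{1-s_r}\|f\|_{L^r}.
\]
By \eqref{eq:str}, $z(f)\ls\lambda\|f\|_{Y^0}$.

\begin{lemma}\label{lem:multi}
  Let $f_0,\dots,f_p$ belong to dyadic blocks of frequencies
  $\lambda_0\geq\dots\geq\lambda_p$, and let $\tilde f_i$ be $f_i$ or
  $\bar f_i$. Then
  \[
  \Big|\int_{J\times M}\prod_{i=0}^p\tilde f_i\,dxdt\Big|\ls
  \|f_0\|_{Y^0}\|f_1\|_{Y^0}\,z(f_2)\prod_{i=3}^p
  \Big(\frac{\lambda_i}{\lambda_2}\Big)^\delta z(f_i),
  \]
  and the integral vanishes unless $\lambda_0\sim\lambda_1$.
\end{lemma}
\begin{proof}
  The product $\tilde f_2\cdots\tilde f_p$ has frequency
  $O(\lambda_2)$. This gives the last assertion. It also shows that, if
  $f_0$ and $f_1$ are decomposed into frequency cubes of side
  $\lambda_2$, each piece of one interacts with $O(1)$ pieces of the
  other. H\"older's inequality, \eqref{eq:str} and Cauchy--Schwarz in
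  the cubes bound the integral by
  \[
  \lambda_2^{2s_q}\|f_0\|_{Y^0}\|f_1\|_{Y^0}\|f_2\|_{L^q}
  \prod_{i\geq3}\|f_i\|_{L^r}.
  \]
  Since $3s_q-1=-(p-2)\delta$, the claim follows.
\end{proof}

A \emph{weight} is a positive sequence $(\omega_\lambda)$ with
$\omega_\lambda\leq\omega_{2\lambda}\leq D\omega_\lambda$ for some $D$.
We write
\[
\|f\|_\omega^2=\sum_\lambda\omega_\lambda^2\|f_\lambda\|_{L^2(M)}^2,
\qquad\|f\|_{Y_\omega(J)}^2=\sum_\lambda\omega_\lambda^2
\|f_\lambda\|_{Y^0(J)}^2 .
\]

\begin{lemma}\label{lem:prop}
  For every weight and every $t_0\in J$ we have
  \[
  \|u\|_{Y_\omega(J)}\ls\|u(t_0)\|_\omega,
  \]
  with a constant which depends on $\omega$ only through $D$.
\end{lemma}
\begin{proof}
  Replacing $\omega$ by $\min(\omega,k)$ and letting $k\to\infty$, we
  may assume that both sides are finite. For an interval $J'\subset J$
  let $b_\lambda=\|u_\lambda\|_{Y^0(J')}$ and
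  $Z(J')=(\sum_\lambda z(u_\lambda)^2)^{1/2}\ls1$, with $z$ computed on
  $J'$. We claim that for $\|\phi\|_{Y^0(J')}\leq1$
  \begin{equation}\label{eq:schur}
    \Big|\int_{J'\times M}F(u)\overline{\phi_\lambda}\,dxdt\Big|\ls
    Z(J')\sum_{\mu\gtrsim\lambda}\frac\lambda\mu\,b_\mu .
  \end{equation}
  We decompose the $p$ factors of $F(u)$ dyadically, denote by $\mu$
  their highest frequency, and apply Lemma~\ref{lem:multi}.

  If $\phi_\lambda$ is $f_0$ or $f_1$, then $\mu\sim\lambda$. By
  Cauchy--Schwarz and Young's inequality, the sum over
  $\lambda_2,\dots,\lambda_p$ is $O(b_\mu Z^{p-1})$.

  Otherwise $f_0$ and $f_1$ are pieces of $u$, with
  $\|f_0\|_{Y^0}\|f_1\|_{Y^0}\ls\mu^{-1}b_\mu$, while
  $z(\phi_\lambda)\ls\lambda$. The sums over the other $p-2$ frequencies
  are geometric. Indeed, either $\lambda_2=\lambda$, or the factor
  $(\lambda/\lambda_2)^\delta$ is present. They contribute
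  $O(Z^{p-2})$, and \eqref{eq:schur} follows.

  Since $\omega_\lambda\ls\omega_\mu$ for $\mu\gtrsim\lambda$, the bounds
  \eqref{eq:duhamel}, \eqref{eq:schur} and Schur's test give
  \[
  \|u\|_{Y_\omega(J')}\ls\|u(t')\|_\omega+Z(J')\|u\|_{Y_\omega(J')},
  \qquad t'\in J'.
  \]
  It remains to split $J$ into $O(1)$ intervals on which $Z$ is small.
  Let $a_\lambda=\lambda\|u_\lambda\|_{Y^0(J)}$, so that
  $\sum a_\lambda^2\ls1$. For $\rho\in\{q,r\}$ and $a_\lambda\neq0$,
  \[
  \nu_{\lambda,\rho}(J')=\big(a_\lambda^{-1}\lambda^{1-s_\rho}
  \|u_\lambda\|_{L^\rho(J'\times M)}\big)^\rho
  \]
  defines an absolutely continuous measure on $J$ of mass $O(1)$. By
  H\"older's inequality,
  \[
  Z(J')^2\ls\sum_\rho\sum_\lambda a_\lambda^2\,
  \nu_{\lambda,\rho}(J')^{\frac2\rho}\ls\sum_\rho
  \Big(\sum_\lambda a_\lambda^2\,\nu_{\lambda,\rho}(J')\Big)^{\frac2\rho}.
  \]
  The measure $\sum_{\lambda,\rho}a_\lambda^2\nu_{\lambda,\rho}$ has no
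  atoms and has mass $O(1)$, so the required splitting exists. We
  conclude by iterating forward and backward from $t_0$.
\end{proof}

The weight $\omega_\lambda=\lambda\min(1,\lambda/N')$ yields the
following.

\begin{coro}\label{coro:tail}
  If $1\leq N\leq N'$ and $|t-t'|\leq3$, then
  \[
  \|P_{>N'}u(t')\|_{H^1}\ls\|P_{>N}u(t)\|_{H^1}+N/N'.
  \]
\end{coro}

We next introduce the modified energy. Fix a smooth, concave,
nondecreasing function $\varphi$ on $[0,\infty)$ with $\varphi(x)=x$
for $x\leq1$ and $\varphi(x)=2$ for $x\geq3$. For $N>0$ let $I_N$ be
the multiplier with symbol
\[
m_N(\xi)=\frac N{|\xi|}\,\varphi\Big(\frac{|\xi|^2}{N^2}\Big)^{\frac12}.
\]
This symbol is smooth. It equals $1$ for $|\xi|\leq N$ and
$\sqrt2N/|\xi|$ for $|\xi|\geq2N$. In $E(I_Nu)$ the high frequencies
therefore contribute to the quadratic part only through their mass.

For dyadic $N\geq32$ we use the weight
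\[
\omega^N_\lambda=N\min\big(1,(\lambda/N)^{1+\gamma}\big)\leq\lambda
\]
and the two quantities
\[
\beta_N(J)=\|u\|_{Y_{\omega^N}(J)},\qquad
\eta_N(J)=\Big(\sum_{\lambda\geq N/16}\lambda^2
\|u_\lambda\|_{Y^0(J)}^2\Big)^{\frac12}.
\]
Both are $O(1)$. The first measures the energy just below $N$, and
$N^2$ times the mass above $N$. It can be small while the energy above
$N$ is large. The following is the main estimate of the paper.

\begin{prop}\label{prop:flux}
  Let $1<\kappa<1/\theta_d$, and let $\varepsilon$ be small depending on
  $\kappa$. Then for all dyadic $N\geq32$ and all $t,t'\in J$
  \[
  |E(I_Nu(t'))-E(I_Nu(t))|\ls\min\big(\beta_N(J)^{2\kappa},\,
  \beta_N(J)\,\eta_N(J)^2\big).
  \]
\end{prop}
\begin{proof}
  We may assume that $t,t'$ are the endpoints of $J$. We drop the index
  $N$ and write $B=\min(\beta^{2\kappa},\beta\eta^2)$. Since $I$ gains
  one derivative, $Iu\in C(J,H^2)\cap C^1(J,L^2)$. With
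  $G=IF(u)-F(Iu)$ we have $i\partial_tIu=-\Delta Iu+F(Iu)+G$. Hence the
  increment of $E(Iu)$ is $Q+S$, where
  \[
  Q=\int_J\langle-\Delta Iu,-iG\rangle\,dt,\qquad
  S=\int_J\langle F(Iu),-iIF(u)\rangle\,dt .
  \]
  We split
  \[
  u=v+w,\qquad v=\sum_{\lambda\leq N/32}u_\lambda,\qquad
  \alpha=N\Big(\sum_{\lambda\geq N/16}\|u_\lambda\|_{Y^0}^2\Big)^{\frac12}.
  \]
  Then $\hat v$ is supported in $|\xi|\leq N/16$, so $Iv=v$ and
  $IF(v)=F(v)$. The function $w-Iw$ has frequencies $|\xi|\geq N$, so it
  is orthogonal to any product of at most $2p-1\leq9$ factors $v$,
  $\bar v$ or derivatives of them. Moreover
  \begin{equation}\label{eq:alpha}
    N\|w\|_{Y^0}+\|Iw\|_{Y^1}\ls\alpha\ls\min(\beta,\eta).
  \end{equation}

  {\it Step 1: Products of high and low factors.}
  We have $\|u_\lambda\|_{Y^0}\ls\min(\alpha/N,\eta/\lambda)$ for
  $\lambda\geq N/16$. Summing \eqref{eq:str}, we get for $0<s_\rho<1$
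  \begin{equation}\label{eq:high}
    \|w\|_{L^\rho}\ls N^{s_\rho-1}\alpha^{1-s_\rho}\eta^{s_\rho}
    \ls N^{s_\rho-1}\min(\beta^{1-s_\rho},\eta).
  \end{equation}
  For $\lambda\leq N$ we have
  $\|u_\lambda\|_{Y^0}\leq N^\gamma\lambda^{-1-\gamma}\beta$. Thus, if
  $q_d<\rho<\infty$ and $k+s_\rho>1+\gamma$,
  \begin{equation}\label{eq:low}
    \|\nabla^kv\|_{L^\rho}\ls N^{k+s_\rho-1}\beta .
  \end{equation}
  Both bounds persist if a multiplier with bounded symbol is applied to
  $w$ or $v$. We call the resulting functions \emph{high} and
  \emph{low} factors, respectively. A high factor with frequencies
  $|\xi|\leq2N$ satisfies \eqref{eq:low} too, and may be counted as
  low.

  Let $\Pi$ be the product of the absolute values of $j$ high factors
  and $n-j$ low factors. We claim that
  \begin{align}
    \int_{J\times M}\Pi\,dxdt&\ls N^{-2}B&&\text{if }n=p+1,\ 3\leq j\leq p,
    \label{eq:holder1}\\
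    \int_{J\times M}\Pi\,dxdt&\ls B&&\text{if }n=2p,\ 2\leq j\leq p .
    \label{eq:holder2}
  \end{align}
  Put the high factors in $L^\rho$ with $\rho=\max(j,q_d)+\varepsilon$,
  and the low factors in $L^{\tilde\rho}$ with
  $j/\rho+(n-j)/\tilde\rho=1$. In all cases $0<s_\rho<1$. For small
  $\varepsilon$ we also have $\tilde\rho\geq11$ if $d=4$ and
  $\tilde\rho\geq19$ if $d=3$, so $s_{\tilde\rho}>\frac65>1+\gamma$.
  Hence \eqref{eq:high} and \eqref{eq:low} apply.

  The total power of $N$ is $nd/2-(d+2)-n$. It equals $-2$ for $n=p+1$
  and $0$ for $n=2p$. There are at least two high factors and one low
  factor, so the remaining terms are
  $O(\min(\beta^{n-js_\rho},\beta\eta^2))$. The exponent $n-js_\rho$ is
  smallest for $n=p+1$ and $j=p$. As $\varepsilon\to0$ it then tends to
  $4$ if $d=4$, and to $6-\frac52=\frac72$ if $d=3$. In both cases the
  limit is $2/\theta_d>2\kappa$, which proves the claim.

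  {\it Step 2: The terms of $Q$ of degree at most two in $w$.}
  We expand $G=\sum_kG_k$ and $Q$ according to the degree in
  $(w,\bar w)$. We have $G_0=0$ and
  \[
  G_1=[I,V_1]w+[I,V_2]\bar w,
  \]
  where $V_1$ and $V_2$ are monomials of degree $p-1$ in $(v,\bar v)$.
  The term of $Q$ of degree one is the pairing of $\Delta v$ with $G_1$.
  Since $I\Delta v=\Delta v$, it contains $w$ only through $w-Iw$, and
  so it vanishes. The terms of degree two are the pairings of
  $\Delta v$ with $G_2$ and of $\Delta Iw$ with $G_1$. The first is
  bounded by
  \begin{equation}\label{eq:deg2a}
    \|\Delta v\|_{L^q}\|v\|_{L^r}^{p-2}
    \big(\|w\|_{L^q}^2+\|Iw\|_{L^q}^2\big).
  \end{equation}

  For the second, let $V\in\{V_1,V_2\}$ and $\lambda\geq N/16$. The
  frequencies of $V$ are at most $N/4$. Choose a smooth multiplier
  $\chi_\lambda$ at scale $\lambda$ whose symbol is $1$ on the Fourier
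  supports of $u_\lambda$, $\bar u_\lambda$ and of their products with
  $V$. We take it supported in an annulus $|\xi|\sim\lambda$ if
  $\lambda\geq2N$, and in a ball of radius $O(N)$ otherwise. The
  convolution kernel $k_\lambda$ of $I\chi_\lambda$ on $\R^d$ satisfies
  $\int|y||k_\lambda(y)|\,dy\ls N\lambda^{-2}$, and
  \[
  [I,V]u_\lambda(x)=\int_{\R^d}k_\lambda(y)\big(V(x-y)-V(x)\big)
  u_\lambda(x-y)\,dy .
  \]
  The same formula holds for $\bar u_\lambda$. In the pairing we may
  replace $\Delta Iw$ by $\chi_\lambda\Delta Iw$, whose $L^q$ norm is
  $O(N\lambda\|w\|_{L^q})$. By H\"older's inequality, the pairing of
  $\Delta Iw$ with $G_1$ is therefore bounded by
  \begin{equation}\label{eq:deg2b}
    \sum_{\lambda\geq N/16}\frac{N^2}\lambda\|w\|_{L^q}^2
    \|\nabla v\|_{L^q}\|v\|_{L^r}^{p-2}\ls
    N\|w\|_{L^q}^2\|\nabla v\|_{L^q}\|v\|_{L^r}^{p-2}.
  \end{equation}
  Since $\gamma<\min(s_q,\delta)$, we can apply \eqref{eq:high} and
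  \eqref{eq:low} in \eqref{eq:deg2a} and \eqref{eq:deg2b}. The powers of
  $N$ cancel by \eqref{eq:exponents}, and both expressions are
  $O(\min(\beta^{p+1-2s_q},\beta^{p-1}\eta^2))=O(B)$.

  {\it Step 3: The terms of $Q$ of degree at least three in $w$.}
  This is where the conservation of mass enters. We write
  $-\Delta I^2=2N^2-N^2\Theta$, where $\Theta$ has a bounded symbol
  supported in $|\xi|\leq2N$. Since $\langle f,iF(f)\rangle=0$ for every
  $f$, we have $Q=Q'+Q''$ with
  \[
  Q'=N^2\int_J\langle\Theta u,iF(u)\rangle\,dt,\qquad
  Q''=\int_J\langle\nabla Iu,i\nabla F(Iu)\rangle\,dt .
  \]
  This identity remains true with $v+\tau w$, $\tau\in\R$, in place of
  $u$. It therefore holds for each degree in $w$ separately.

  The terms of $Q'$ of degrees $3,\dots,p$ are $O(B)$ by
  \eqref{eq:holder1}. So is the term of degree $p+1$, in which we count
  $\Theta w$ as a low factor.

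  For $Q''$ we decompose dyadically and use Lemma~\ref{lem:multi}. Let
  $c_\lambda=\lambda\|Iu_\lambda\|_{Y^0}$. The two derivatives cost at
  most $O(\lambda_0\lambda_1)$, and at least three frequencies are
  $\geq N/16$. We obtain the bound
  \[
  \sum_{\lambda_0\sim\lambda_1\geq\lambda_2\geq N/16}
  c_{\lambda_0}c_{\lambda_1}c_{\lambda_2}e_{\lambda_2}^{p-2},\qquad
  e_\mu=\sum_{\lambda\leq\mu}\Big(\frac\lambda\mu\Big)^\delta c_\lambda .
  \]
  On $\lambda\geq N/16$ the sequence $c_\lambda$ has $\ell^2$ norm
  $O(\alpha)$, and below this range
  $c_\lambda\ls(N/\lambda)^\gamma\beta$. Since $\gamma<\delta$, the
  sequence $(e_\mu)_{\mu\geq N/16}$ has $\ell^2$ norm $O(\beta)$. The sum
  is thus $O(\alpha^3\beta^{p-2})$, which is $O(B)$ by
  \eqref{eq:alpha}.

  {\it Step 4: The term $S$.}
  Let $R_1=F(Iu)-F(v)$ and $R_2=F(u)-F(v)$. Then
  \[
  S=\int_J\langle F(v),-i(R_2-R_1)\rangle\,dt+
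  \int_J\langle R_1,-iIR_2\rangle\,dt .
  \]
  The part of $R_2-R_1$ which is linear in $w$ contains $w$ only through
  $w-Iw$, so it does not contribute to the first integral. The other
  parts contribute $O(B)$ by \eqref{eq:holder2}.

  For the second integral we use \eqref{eq:mixed}, \eqref{eq:crit} and
  \eqref{eq:alpha}. As $\gamma<1/(p-1)$, we have
  \[
  \|R_1\|_{L^2}\ls\|Iw\|_{L^{2p}}^p+\|Iw\|_{L^\infty_tL^2_x}
  \|v\|_{L^{2(p-1)}_tL^\infty_x}^{p-1}\ls\alpha\beta^{p-1}.
  \]
  Next, $m_N(\xi)\ls N(1+|\xi|)^{-1}$ and $L^{2d/(d+2)}\subset H^{-1}$.
  Hence
  \[
  \|IR_2\|_{L^2}\ls N\|R_2\|_{L^2_tL^{2d/(d+2)}_x}\ls
  N\|w\|_{L^\infty_tL^2_x}\big\||v|+|w|\big\|^{p-1}_{L^{2(p-1)}_tL^{d(p-1)}_x}
  \ls\alpha .
  \]
  The second integral is therefore $O(\alpha^2\beta^{p-1})=O(B)$, and
  the proposition is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sect:max}
\noindent
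For $N>0$ we measure the kinetic energy above frequency $N$ by
\[
K_N(f)=\|\nabla f\|_{L^2}^2-\|\nabla I_Nf\|_{L^2}^2
=\sum_\xi\Big(|\xi|^2-N^2\varphi\Big(\frac{|\xi|^2}{N^2}\Big)\Big)
|\hat f(\xi)|^2 .
\]
The properties of $\varphi$ give
\begin{equation}\label{eq:K}
  \tfrac12\|\nabla P_{>2N}f\|_{L^2}^2\leq K_N(f)\leq
  \|\nabla P_{>N}f\|_{L^2}^2 .
\end{equation}
We need two lemmas. The first shows that the increments of $K_N$ in $N$
control the norm which appears in Proposition~\ref{prop:flux}.

\begin{lemma}\label{lem:slope}
  For dyadic $N\geq32$ we have
  \[
  \|f\|_{\omega^N}^2\ls N^{-2\gamma}\|f\|_{L^2}^2+
  \sum_{k\geq1}2^{-2\gamma k}\big(K_{2^{-k}N}(f)-K_N(f)\big).
  \]
\end{lemma}
\begin{proof}
  By concavity, $N^2\varphi(|\xi|^2/N^2)$ is nondecreasing in $N$. It
  lies between $\min(|\xi|,N)^2$ and $2N^2$. Hence for $L\leq N/2$
  \[
  K_L(f)-K_N(f)\geq\frac12\sum_{|\xi|\geq2L}\min(|\xi|,N)^2|\hat f(\xi)|^2 .
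  \]
  We take $L=2^{-k}N$, multiply by $2^{-2\gamma k}$ and sum over $k$.
  The coefficient of $|\hat f(\xi)|^2$ on the right becomes comparable
  to $\min(|\xi|,N)^2\min(1,|\xi|/N)^{2\gamma}$. This controls the blocks
  with $\lambda\geq2$, and the block $\lambda=1$ contributes
  $O(N^{-2\gamma}\|f\|_{L^2}^2)$.
\end{proof}

The second lemma provides times at which the potential energy of the
high frequencies is negligible.

\begin{lemma}\label{lem:times}
  For each integer $n\geq0$ there is $t_n\in[n,n+1]$ such that for all
  dyadic $N\geq32$
  \[
  \big|2E(u_0)-2E(I_Nu(t_n))-K_N(u(t_n))\big|\ls
  N^{-\frac12}\eta_N([n,n+1])^2 .
  \]
\end{lemma}
\begin{proof}
  Let $a_\lambda=\lambda\|u_\lambda\|_{Y^0([n,n+1])}$. Since
  $0<s_{p+1}\leq\frac23$, the estimate \eqref{eq:str} gives
  \[
  \int_n^{n+1}\sum_{\lambda:\,a_\lambda\neq0}
  \big(a_\lambda^{-1}\lambda^{\frac14}\|u_\lambda(t)\|_{L^{p+1}(M)}\big)^{p+1}dt
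  \ls1 .
  \]
  So there is $t_n$ with
  $\|u_\lambda(t_n)\|_{L^{p+1}(M)}\ls\lambda^{-1/4}a_\lambda$ for all
  $\lambda$. Write $u=v+w$ as in the proof of
  Proposition~\ref{prop:flux}. At time $t_n$ we then have
  \[
  \|w\|_{L^{p+1}(M)}+\|I_Nw\|_{L^{p+1}(M)}\ls N^{-\frac14}\eta_N([n,n+1]).
  \]
  By conservation of energy, the left side in the lemma is a constant
  multiple of
  \[
  \Big|\int_M|v+w|^{p+1}-|v+I_Nw|^{p+1}\,dx\Big| .
  \]
  The terms linear in $w$ cancel, because $F(v)$ is orthogonal to
  $w-I_Nw$. The other terms are at least quadratic in $w$ or $I_Nw$. We
  bound them by H\"older's inequality and the embedding
  $H^1\subset L^{p+1}$.
\end{proof}

We now prove Theorem~\ref{thm2}. The estimate is trivial for bounded
$T$, so let $T$ be large. Choose $\kappa$ and $\theta'$ with
\[
\theta_d<\frac1\kappa<\theta'<\min(\theta,1),
\]
fix $\varepsilon$ as in Proposition~\ref{prop:flux}, and set
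$\sigma=T^{-\theta'}$. We may assume $\sigma\leq\gamma$. Let
$N_0\sim NT^{C_0}$ be dyadic, where the constant $C_0$ is so large that
\begin{equation}\label{eq:N0}
  N/N_0\leq T^{-2},\qquad N_0^{-2\gamma}\leq\sigma,\qquad
  N_0^{-\frac12}\leq\sigma^\kappa .
\end{equation}
We abbreviate $K_L(n)=K_L(u(t_n))$ and $J_n=[n,n+2]$. By
Proposition~\ref{prop:flux} and Lemma~\ref{lem:times},
\begin{equation}\label{eq:step}
  |K_L(n+1)-K_L(n)|\ls\beta_L(J_n)^{2\kappa}+L^{-\frac12}
\end{equation}
for dyadic $L\geq32$. By Corollary~\ref{coro:tail} and \eqref{eq:K},
there is a constant $C_1$ such that
\[
K_L(0)\leq h:=C_1\big(\|P_{>N}u_0\|_{H^1}^2+T^{-4}\big)
\quad\text{for all }L\geq N_0 .
\]
Let $\Phi_*=1+\sup_t\|\nabla u(t)\|_{L^2}^2\ls1$, and define
\[
\Phi_n=\max\Big\{\Phi_*,\ \sup_{L\in2^\Z}
\Big(\frac L{N_0}\Big)^\sigma\big(K_L(n)-h\big)\Big\}.
\]
The frequencies $L\leq N_0$ contribute at most $\Phi_*$ to the
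supremum, and therefore $\Phi_0=\Phi_*$. Also $K_L(n)\to0$ as
$L\to\infty$. Hence $\Phi_n$ is finite, and if $\Phi_n>\Phi_*$ the
supremum is attained at some $L>N_0$. We claim that
\begin{equation}\label{eq:maxprinciple}
  (1-C\sigma^\kappa)\,\Phi_{n+1}\leq\Phi_n .
\end{equation}

This is clear if $\Phi_{n+1}=\Phi_*$. Otherwise let $L>N_0$ be a point
of maximum at the \emph{later} time $t_{n+1}$, and put
\[
b=K_L(n+1)-h=(N_0/L)^\sigma\Phi_{n+1}.
\]
Then $(N_0/L)^\sigma\leq b\leq\Phi_*$, and \eqref{eq:N0} gives
\begin{equation}\label{eq:errors}
  L^{-2\gamma}\leq\sigma b,\qquad L^{-\frac12}\leq\sigma^\kappa b .
\end{equation}
Since $L$ is a point of maximum, for all $k\geq1$ we have
\[
K_{2^{-k}L}(n+1)-K_L(n+1)\leq(2^{\sigma k}-1)\,b .
\]
As $\sigma\leq\gamma$, we have
$\sum_{k\geq1}2^{-2\gamma k}(2^{\sigma k}-1)\ls\sigma$. Thus
Lemma~\ref{lem:slope} and \eqref{eq:errors} show that
$\|u(t_{n+1})\|_{\omega^L}^2\ls\sigma b$. Lemma~\ref{lem:prop}
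propagates this bound to the whole interval $J_n$, so that
\[
\beta_L(J_n)^2\ls\sigma b .
\]
Inserting this and \eqref{eq:errors} into \eqref{eq:step}, and using
$b\ls1$ and $\kappa>1$, we find
\[
K_L(n)-h\geq b-C(\sigma b)^\kappa-C\sigma^\kappa b\geq(1-C'\sigma^\kappa)\,b .
\]
Multiplying by $(L/N_0)^\sigma$ gives \eqref{eq:maxprinciple}.

Now $T\sigma^\kappa=T^{1-\kappa\theta'}\to0$ as $T\to\infty$. So
\eqref{eq:maxprinciple} implies $\Phi_n\leq2\Phi_*$ for $0\leq n\leq T$,
that is,
\[
K_L(n)\leq h+2\Phi_*(N_0/L)^\sigma,\qquad L\in2^\Z .
\]
For a dyadic $L\sim N_0T^{4/\sigma}$ the right side is $O(h)$. By
\eqref{eq:K} and Corollary~\ref{coro:tail} it follows that
\[
\|P_{>2LT^2}u(t)\|_{H^1}\ls h^{\frac12},\qquad0\leq t\leq T .
\]
Finally,
$2LT^2\ls NT^{C_0+2}\exp(4T^{\theta'}\log T)\leq N\exp(CT^\theta)$.
This proves Theorem~\ref{thm2}.\qed

\section{Proof of Theorem~\ref{thm1}}\label{sect:growth}
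\noindent
Lemma~\ref{lem:prop} with $\omega_\lambda=\lambda^s$ shows that $u(t)$
remains in $H^s$, and it proves the theorem for bounded times. It
therefore suffices to estimate
\[
H_n=\|u(t_n)\|_{H^s}^2,\qquad0\leq n\leq T,
\]
for large $T$. The same lemma gives $H_0\ls\|u_0\|_{H^s}^2$ and, since
$s>1$,
\begin{equation}\label{eq:etasum}
  \sum_{L\geq32}L^{2(s-1)}\eta_L(J_n)^2\ls\|u\|_{Y^s(J_n)}^2\ls H_n .
\end{equation}
Here and below the sums in $L$ are dyadic.

Define $N$ by $N^{s-1}=T^2(1+\|u_0\|_{H^s})$, so that
$\|P_{>N}u_0\|_{H^1}\ls T^{-2}$. By Theorem~\ref{thm2}, applied with
$2T$ in place of $T$, there is $R=N\exp(CT^\theta)$ such that
$\|P_{>R}u(t_n)\|_{H^1}\ls T^{-2}$ for $0\leq n\leq T$. Let
$N_1\sim RT^{2/\gamma}$ be dyadic. For $L\geq N_1$,
Lemma~\ref{lem:prop} yields
\[
\beta_L(J_n)\ls\|u(t_n)\|_{\omega^L}\ls
\|P_{>R}u(t_n)\|_{H^1}+(R/L)^\gamma\ls T^{-2}.
\]

We consider the functional
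\[
W_n=\sum_{L\geq N_1}L^{2(s-1)}\big(2E(u_0)-2E(I_Lu(t_n))\big).
\]
By Lemma~\ref{lem:times} and \eqref{eq:etasum},
\[
\Big|W_n-\sum_{L\geq N_1}L^{2(s-1)}K_L(n)\Big|\ls N_1^{-\frac12}H_n,
\]
and by \eqref{eq:K},
\[
\|P_{>2N_1}u(t_n)\|_{H^s}^2\ls\sum_{L\geq N_1}L^{2(s-1)}K_L(n)\ls H_n .
\]
The frequencies below $2N_1$ contribute $O(N_1^{2(s-1)})$ to $H_n$.
Since $N_1$ is large, we obtain
\[
|W_n|\ls H_n,\qquad H_n\ls N_1^{2(s-1)}+|W_n| .
\]
On the other hand, the second bound in Proposition~\ref{prop:flux} and
\eqref{eq:etasum} give
\[
|W_{n+1}-W_n|\ls\sum_{L\geq N_1}L^{2(s-1)}\beta_L(J_n)\,\eta_L(J_n)^2
\ls T^{-2}H_n .
\]
Summing in $n$, we arrive at
\[
\max_{n\leq T}H_n\ls N_1^{2(s-1)}+H_0+T^{-1}\max_{n\leq T}H_n .
\]
For large $T$ the last term is absorbed by the left side. Since
\[
N_1^{s-1}\ls\exp(CT^\theta)\big(1+\|u_0\|_{H^s}\big),
\]
the desired estimate holds at the times $t_n$, and Lemma~\ref{lem:prop}
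extends it to all $t\in[0,T]$. This proves Theorem~\ref{thm1}.\qed

\begin{thebibliography}{99}

\bibitem{B96} J.~Bourgain, \emph{On the growth in time of higher Sobolev
    norms of smooth solutions of Hamiltonian PDE}, Int. Math. Res. Not.
  (1996), no.~6, 277--304.

\bibitem{B00} J.~Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom.
  Funct. Anal. (2000), Special Volume, Part I, 32--56.

\bibitem{B13} J.~Bourgain, \emph{Moment inequalities for trigonometric
    polynomials with spectrum in curved hypersurfaces}, Israel J. Math.
  \textbf{193} (2013), 441--458.

\bibitem{BD15} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$
    decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{C26a} X.~Chen, \emph{Infinite cascades for the defocusing cubic
    nonlinear Schr\"odinger equation on the square torus},
  arXiv:2611.24906.

\bibitem{C26b} X.~Chen, \emph{Infinite cascades for the defocusing cubic
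    half-wave equation on the torus}, arXiv:2609.24930.

\bibitem{CKSTT02} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and
  T.~Tao, \emph{Almost conservation laws and global rough solutions to a
    nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9}
  (2002), 659--682.

\bibitem{CKSTT08} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and
  T.~Tao, \emph{Global well-posedness and scattering for the
    energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of
  Math. \textbf{167} (2008), 767--865.

\bibitem{CKSTT10} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and
  T.~Tao, \emph{Transfer of energy to high frequencies in the cubic
    defocusing nonlinear Schr\"odinger equation}, Invent. Math.
  \textbf{181} (2010), 39--113.

\bibitem{D19} Y.~Deng, \emph{On growth of Sobolev norms for energy
    critical NLS on irrational tori: small energy case}, Comm. Pure
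  Appl. Math. \textbf{72} (2019), 801--834.

\bibitem{DG19} Y.~Deng and P.~Germain, \emph{Growth of solutions to NLS
    on irrational tori}, Int. Math. Res. Not. (2019), no.~9, 2919--2950.

\bibitem{F53} R.~Fj{\o}rtoft, \emph{On the changes in the spectral
    distribution of kinetic energy for twodimensional, nondivergent
    flow}, Tellus \textbf{5} (1953), 225--230.

\bibitem{HHK09} M.~Hadac, S.~Herr, and H.~Koch, \emph{Well-posedness and
    scattering for the KP-II equation in a critical space}, Ann. Inst.
  H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{HTT11} S.~Herr, D.~Tataru, and N.~Tzvetkov, \emph{Global
    well-posedness of the energy-critical nonlinear Schr\"odinger
    equation with small initial data in $H^1(\T^3)$}, Duke Math. J.
  \textbf{159} (2011), 329--349.

\bibitem{HTT14} S.~Herr, D.~Tataru, and N.~Tzvetkov, \emph{Strichartz
    estimates for partially periodic solutions to Schr\"odinger
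    equations in $4d$ and applications}, J. Reine Angew. Math.
  \textbf{690} (2014), 65--78.

\bibitem{IP12} A.~D. Ionescu and B.~Pausader, \emph{The energy-critical
    defocusing NLS on $\T^3$}, Duke Math. J. \textbf{161} (2012),
  1581--1612.

\bibitem{KV16} R.~Killip and M.~Vi\c{s}an, \emph{Scale invariant
    Strichartz estimates on tori and applications}, Math. Res. Lett.
  \textbf{23} (2016), 445--472.

\bibitem{KNV07} A.~Kiselev, F.~Nazarov, and A.~Volberg, \emph{Global
    well-posedness for the critical 2D dissipative quasi-geostrophic
    equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{PTV17} F.~Planchon, N.~Tzvetkov, and N.~Visciglia, \emph{On the
    growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds},
  Anal. PDE \textbf{10} (2017), 1123--1147.

\bibitem{S97} G.~Staffilani, \emph{On the growth of high Sobolev norms of
    solutions for KdV and Schr\"odinger equations}, Duke Math. J.
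  \textbf{86} (1997), 109--142.

\bibitem{St15} N.~Strunk, \emph{Global well-posedness of the
    energy-critical defocusing NLS on rectangular tori in three
    dimensions}, Differential Integral Equations \textbf{28} (2015),
  1069--1084.

\bibitem{T01} T.~Tao, \emph{Global regularity of wave maps I. Small
    critical Sobolev norm in high dimension}, Int. Math. Res. Not.
  (2001), no.~6, 299--328.

\bibitem{Y21} H.~Yue, \emph{Global well-posedness for the energy-critical
    focusing nonlinear Schr\"odinger equation on $\T^4$}, J. Differential
  Equations \textbf{280} (2021), 754--804.

\bibitem{Z26} X.~Zhu, \emph{Polynomial upper bounds on Sobolev norms for
    the 4D energy-critical NLS on irrational tori: the small-energy
    case}, arXiv:2612.00977.

\end{thebibliography}

\end{document}
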